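\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Density thresholds for multipartite tilings]{Density thresholds for multipartite tilings in quasi-random hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Han, Sun, Wang and Zhou proved that a quasi-random $3$-graph with density above $1/8$ and minimum codegree $\Omega(n)$ has an $F$-factor for every $3$-partite $F$, subject to divisibility, and that $1/8$ is optimal. We extend this theorem to $k$-partite $k$-graphs for all $k\ge3$.

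When density is measured against vertex sets, as in their work, we show that density above $2^{-k/(k-2)}$ suffices and that the threshold is $1/2-\Theta(k^{-1/2})$. When density is measured against $(k-2)$-tuples, we determine the threshold of every $k$-partite $F$ exactly: it is $0$ or $2^{-k}$, according to a simple gcd condition. The two notions coincide for $k=3$. More generally, for density measured against $j$-tuples, the threshold is $1/2-\Theta(\sqrt{j/k})$ throughout the range $1\le j\le k-2$. Both the value $2^{-k}$ and the gcd criterion fail whenever $j\le k-3$.
\end{abstract}

\maketitle

\section{Introduction}
We write $[n]=\{1,\dots,n\}$, and $\binom Vk$ for the family of $k$-subsets of $V$. A \emph{$k$-graph} $H$ has a finite vertex set $V(H)$, of size $v(H)$, and an edge set $E(H)\subseteq\binom{V(H)}k$. The \emph{faces} of a $k$-set are its $(k-1)$-subsets. A vertex $v$ is a \emph{neighbor} of a $(k-1)$-set $S$ if $S\cup\{v\}$ is an edge, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of neighbors of a $(k-1)$-set. A $k$-graph $F$ is \emph{$k$-partite} if its vertices can be split into classes $U_1,\dots,U_k$, each of which meets every edge exactly once. We always assume that $F$ has an edge.

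An \emph{$F$-factor} of $H$ is a collection of copies of $F$ whose vertex sets partition $V(H)$. In quasi-random graphs, any positive density together with linear minimum degree forces an $F$-factor for each fixed $F$, subject to divisibility; this is implicit in the work of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. Lenz and Mubayi~\cite{LM} discovered that the corresponding statement fails for $3$-graphs, even for $3$-partite $F$ and hosts of linear minimum codegree. We ask how much density is needed to repair it.

\subsection{Quasi-random hypergraphs}
We use a hierarchy of density conditions due to Reiher, R\"odl and Schacht~\cite[Section~2]{RRS}. Throughout, $k\ge3$ and $1\le j\le k-2$. For $v\in V^k$ and $T\subseteq[k]$, put $v_T=(v_i)_{i\in T}$.

\begin{defi}
A \emph{$j$-cylinder} in $V^k$ is a set of the form
\[
K=\Big\{v\in V^k: v_T\in G_T\text{ for all }T\in\tbinom{[k]}j\Big\},\qquad\text{where } G_T\subseteq V^T.
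\]
For a $k$-graph $H$ on $V$, let $e_H(K)$ count the tuples in $K$ whose entries form an edge. We call $H$ an \emph{$(n,p,\mu,j)$ $k$-graph} if $|V|=n$ and $e_H(K)\ge p|K|-\mu n^k$ for every $j$-cylinder $K$.
\end{defi}

The condition gets stronger as $j$ increases. The $1$-cylinders are the products $X_1\times\dots\times X_k$, so $j=1$ is the notion in the main theorem of~\cite{DHSWZ}. The case $j=k-2$ is the setting in which uniform Tur\'an densities of $k$-graphs are studied in~\cite{LSWZ,RRS}. For $k=3$ these two cases are the same.

\subsection{Density thresholds for $F$-factors}
Let $p_j(F)$ be the infimum of all $p\in(0,1)$ with the following property (and $1$ if there is none): for every $\alpha>0$ there are $\mu>0$ and $n_0$ such that each $(n,p,\mu,j)$ $k$-graph $H$ with $n\ge n_0$, $v(F)\mid n$ and $\delta_{k-1}(H)\ge\alpha n$ has an $F$-factor. Set
\[
p_{k,j}=\sup\{p_j(F): F\text{ is a $k$-partite $k$-graph}\}.
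\]
Join two vertices of $F$ if they are neighbors of a common $(k-1)$-set. We call the components of the resulting graph the \emph{link classes} of $F$, and write $g(F)$ for the greatest common divisor of their sizes. For a complete $k$-partite $k$-graph, the link classes are the vertex classes. The $(k-1)$-shadow disjoint bipartitions of~\cite{DHSWZ} are exactly the bipartitions that split no link class. Hence the family $\mathbf{TRANS}^{k-1}_k$ of that paper consists of the $k$-graphs with $g(F)=1$, and its main result reads as follows.

\begin{thm}[Ding, Han, Sun, Wang and Zhou {\cite[Theorems 1.7 and 1.13]{DHSWZ}}]\label{old}
We have $p_{3,1}=1/8$. More precisely, a $3$-partite $3$-graph $F$ has $p_1(F)=0$ if $g(F)=1$, and $p_1(F)=1/8$ if $g(F)>1$.
\end{thm}

The extension to $k\ge4$ was left open in~\cite{DHSWZ}. Our first theorem applies to every $k$ and $j$.

\begin{thm}\label{general}
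Every $k$-partite $k$-graph $F$ with $g(F)>1$ satisfies $p_j(F)=p_{k,j}$, and
\[
2^{-j-2}\le p_{k,j}\le 2^{-k/(k-j-1)}.
\]
\end{thm}

In particular, under the density notion of~\cite{DHSWZ}, density above $2^{-k/(k-2)}$ and linear codegree force $F$-factors for all $k$-partite $F$. For $j=k-2$ the two bounds meet, and we obtain the full analogue of Theorem~\ref{old}.

\begin{thm}\label{exact}
For every $k\ge3$ and every $k$-partite $k$-graph $F$,
\[
p_{k-2}(F)=\begin{cases}0&\text{if }g(F)=1,\\ 2^{-k}&\text{if }g(F)>1.\end{cases}
\]
\end{thm}

The direct generalisation of the Lenz--Mubayi construction has density $2^{-k}$, so one might expect this value for $j=1$ too. Theorem~\ref{general} rules this out for all $k\ge4$. In fact $p_{k,1}$ tends to $1/2$, and we determine the order of the gap for all $j$.

\begin{thm}\label{asymptotic}
For all $k\ge3$ and $1\le j\le k-2$,
\[
\frac12-12\sqrt{\frac{j+1}k}\ \le\ p_{k,j}\ \le\ \frac12-\frac1{25}\sqrt{\frac{j+1}k}.
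\]
For $j=1$ we have $\frac12-\frac2{\sqrt k}\le p_{k,1}\le\frac12-\frac1{18\sqrt k}$.
\end{thm}

The first case of Theorem~\ref{exact} also needs $j=k-2$. Thus the characterisation of vanishing thresholds in Theorem~\ref{old} does not extend verbatim to any larger uniformity.

\begin{thm}\label{example}
For every $k\ge4$ there is a $k$-partite $k$-graph $F$ on $4k$ vertices with $g(F)=1$ and $p_j(F)>0$ for all $j\le k-3$.
\end{thm}

\subsection{Related work}
For $k\ge4$, \cite[Theorem 1.14]{DHSWZ} gives a sufficient condition for $p_1(F)=0$, which is also necessary for complete $k$-partite $F$. The same authors~\cite{DHSWZ0} studied vanishing thresholds under a vertex degree condition. Sun~\cite{Sun} considered hosts that are themselves $k$-partite, with partite density and codegree conditions. There the threshold for balanced $k$-partite $F$ is exactly $1/2$ for every $k$. Theorem~\ref{asymptotic} shows that the non-partite threshold is always smaller but converges to this value. For tilings under degree conditions, see Mycroft~\cite{Mycroft} and the general framework of Lang~\cite{Lang}.

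Sharp results on tight Hamilton cycles in uniformly dense $3$-graphs were recently obtained in~\cite{CHL,LWZ,Shu}. For general $k$, Ara\'ujo, Piga and Schacht~\cite{APS} found the threshold $2^{1-k}$ for tight Hamilton cycles, under a density notion stronger than all of ours. Their lower bounds, like ours, use monochromatic cliques in a $2$-coloring of the $(k-1)$-sets. The coloring in our proof of Theorem~\ref{example} is the one in their Construction~2.

\subsection*{Organization}
Section~\ref{constructions} outlines the proofs and contains the constructions, including the proof of Theorem~\ref{example}. Section~\ref{tools} reduces the tiling problem to an extremal problem that does not involve $F$, and Section~\ref{ultra} sets up limit objects. Theorems~\ref{general}, \ref{exact} and~\ref{asymptotic} are proved in Sections~\ref{pfgeneral}--\ref{pfasymptotic}. We close with the questions that remain open.

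\section{Proof ideas and constructions}\label{constructions}

\subsection{Proof ideas}
Our arguments revolve around one obstruction.

\begin{defi}
A \emph{barrier} is a $k$-graph $H$ with a partition of $V(H)$ into two \emph{sides} $X,Y$ such that no $(k-1)$-set has neighbors on both sides. It is \emph{balanced} if $|X|,|Y|\ge v(H)/3$. Let $\rho_{k,j}$ be the supremum of all $p$ such that, for every $\mu>0$ and $n_0$, some balanced barrier is an $(n,p,\mu,j)$ $k$-graph with $n\ge n_0$.
\end{defi}

In a copy of $F$ in a barrier, each link class lies on one side. So a barrier with $g(F)\nmid|X|$ has no $F$-factor. Using the absorption result of~\cite{DHSWZ}, we show that $p_{k,j}=\rho_{k,j}$.

We bound $\rho_{k,j}$ from above in two ways. First, Ramsey's theorem yields many $k$-tuples in which every face must take its less likely side for the tuple to be an edge. A H\"older-type inequality then bounds the edge density on these tuples. Second, the edges of a barrier across $k$ pairs from $X\times Y$ form an independent set in the cube $\{0,1\}^k$. If its density is very close to $1/2$, then it lies almost inside one parity class, and this conflicts with quasi-randomness. The matching lower bound comes from a majority rule that is stable under the deletion of a vertex.

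\subsection{Random barriers}
Below, ``with high probability'' refers to $n\to\infty$ with all other parameters fixed.

\begin{lemma}\label{concentration}
Let $j<r<k$ and $\mu>0$, and let $\xi_T$, $T\in\binom{[n]}r$, be independent random variables. Let $H$ be a random $k$-graph on $[n]$ in which the presence of an edge $e$ depends only on the $\xi_T$ with $T\subseteq e$. With high probability, $e_H(K)\ge\EE e_H(K)-\mu n^k$ for all $j$-cylinders $K$.
\end{lemma}

\begin{proof}
Changing one variable changes $e_H(K)$ by at most $k!\,n^{k-r}$. By the bounded differences inequality, a fixed $K$ fails with probability $\exp(-\Omega(n^r))$. There are only $\exp(O(n^j))$ cylinders.
\end{proof}

Given a partition $\{X,Y\}$ of $[n]$ and a coloring $\psi:\binom{[n]}{k-1}\to\{0,1\}$, let $H_\psi$ consist of the $k$-sets $e$ with
\[
\psi(S)\equiv|e\cap X|\pmod2\qquad\text{for every face $S$ of $e$}.
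\]
This is a barrier, since $\psi(S)$ determines the side of each neighbor of $S$. For $k=3$ and uniformly random $\psi$, it is the parity construction used in~\cite{DHSWZ,LM}. Taking $|X|=\lfloor n/2\rfloor$ and applying Lemma~\ref{concentration} to $H_\psi$ gives the following.

\begin{cor}\label{coloring}
Suppose that for every large $n$ there is a random coloring $\psi$ in which $\psi(S)$ depends only on those of the independent variables $\xi_T$, $T\in\binom{[n]}{j+1}$, with $T\subseteq S$. Suppose that for each $k$-set $e$ and each $c\in\{0,1\}$, all faces of $e$ have color $c$ with probability at least $p$. Then $\rho_{k,j}\ge p$.
\end{cor}

\begin{prop}\label{lower}
We have
\[
\text{\rm(a) }\rho_{k,j}\ge2^{-j-2},\qquad
\text{\rm(b) }\rho_{k,1}\ge\frac12-\frac2{\sqrt k},\qquad
\text{\rm(c) }\rho_{k,j}\ge\frac12-12\sqrt{\frac{j+1}k}.
\]
\end{prop}

\begin{proof}
We apply Corollary~\ref{coloring} three times. Put $r=j+1$. Recall that a sum of $N$ independent uniform signs takes any given value with probability at most $(N+1)^{-1/2}$.

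(a) Give each $r$-set a uniform bit, and let $\psi(S)$ be the bit of the first $r$ elements of $S$. The faces of a $k$-set use exactly $r+1$ different bits.

(b) Give each pair a uniform sign. For $S\subseteq[n]$, let $h(S)$ be the sum of the signs of the pairs that are consecutive in $S$. Put $\psi(S)=1$ if $h(S)>0$, and $\psi(S)=0$ otherwise. Deleting a vertex changes $h$ by at most $3$. So all faces of $e$ have color $1$ if $h(e)\ge4$, and color $0$ if $h(e)\le-4$. These two events are equally likely. As $h(e)$ is a sum of $k-1$ signs, it has a fixed parity and $\PP(|h(e)|\le3)\le4/\sqrt k$.

(c) We may assume $r\le k/2$, as otherwise the bound is negative. Mark each $r$-set independently with probability $1/(3r)$, and give each marked set a uniform sign. A \emph{window} of $S$ is a set of $r$ elements that are consecutive in $S$. Let $h^+(S)$ be the largest number of pairwise disjoint marked windows of $S$ with sign $+$. Define $h^-$ likewise, put $h=h^+-h^-$, and define $\psi$ from $h$ as in (b).

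Let $e$ be a $k$-set and $v\in e$. In a family of disjoint windows of $e$, at most one contains $v$, and the others are windows of $e\setminus\{v\}$. In a family of disjoint windows of $e\setminus\{v\}$, at most one has elements both before and after $v$, and the others are windows of $e$. Hence $|h(e)-h(e\setminus\{v\})|\le2$. Since $h(e)$ is symmetric about $0$, it suffices to prove $\PP(|h(e)|\le2)\le24\sqrt{r/k}$.

List the windows of $e$ in their natural order, and form $b=\lfloor(k-r+1)/(3r)\rfloor$ disjoint groups of $3r$ successive windows. Note that $b+1\ge k/(6r)$. Call a group \emph{good} if exactly one of its windows is marked and this window is among the middle $r$. The number $N$ of good groups is binomial with parameters $b$ and $q=\frac13(1-\frac1{3r})^{3r-1}>\frac19$. Therefore
\[
\EE\frac1{N+1}\le\frac1{(b+1)q}\le\frac{54r}k.
\]
The marked window of a good group is disjoint from every other marked window of $e$. Condition on all marks, and on all signs except those of these $N$ windows. Then $h(e)$ is a constant plus a sum of $N$ independent signs. Thus
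\[
\PP(|h(e)|\le2)\le3\,\EE(N+1)^{-1/2}\le3\sqrt{54r/k}<24\sqrt{r/k}.\qedhere
\]
\end{proof}

\subsection{A proof of Theorem~\ref{example}}
Let $U_1,\dots,U_{k-1}$ be disjoint copies of $\mathbb Z_4$, and let $U_k=\{w,w_1,w_2,w_3\}$. A \emph{transversal} is a set with one vertex from each of $U_1,\dots,U_{k-1}$. In $F$, a transversal of sum zero forms an edge with $w$, and every other transversal forms an edge with each of $w_1,w_2,w_3$. Two vertices $u,u'$ of a class $U_i$ with $i<k$ are neighbors of a common set: take $w_1$ and one vertex from each remaining class, with sum outside $\{-u,-u'\}$. So the link classes are $U_1,\dots,U_{k-1}$, $\{w_1,w_2,w_3\}$ and $\{w\}$, and $g(F)=1$.

Let $n$ be a large multiple of $4k$, and choose a partition with $|X|,|Y|\ge n/3$ and $|X|$ odd. Give each $(k-2)$-set a uniform bit. Put $\psi(S)=1$ if and only if all $(k-2)$-subsets of $S$ have bit $1$. Every $k$-set is an edge of $H_\psi$ with probability at least $p=2^{-\binom k2}$. By Lemma~\ref{concentration}, for each $\mu>0$, with high probability $H_\psi$ is an $(n,p,\mu,k-3)$ $k$-graph.

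Now fix a $(k-1)$-set $S$ and the bits inside it. At least $n/3-k$ vertices $v\notin S$ satisfy $|(S\cup\{v\})\cap X|\equiv\psi(S)\pmod 2$. Such a vertex is a neighbor of $S$ if all $(k-2)$-subsets of $S\cup\{v\}$ containing $v$ have bit $\psi(S)$. These events are independent for different $v$, and each has probability at least $p$. Chernoff's bound gives $\delta_{k-1}(H_\psi)\ge pn/4$ with high probability.

Consider a copy of $F$ in $H_\psi$. Each link class lies on one side. Thus $|e\cap X|$ has one parity $c$ for all edges $e$ of the copy containing $w$, and one parity $c'$ for all its other edges. Each $(k-2)$-subset of a transversal lies both in a transversal of sum zero and in one of nonzero sum. So if $c=1$ or $c'=1$, then all these subsets have bit $1$, all transversals have color $1$, and $c=c'=1$. Hence $c=c'$ in any case, which puts $w$ on the same side as $w_1,w_2,w_3$. Every copy of $F$ therefore has a multiple of four vertices in $X$, and there is no $F$-factor. This proves $p_j(F)\ge p$ for all $j\le k-3$.\qed

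\section{Tools and the reduction to barriers}\label{tools}
From now on, $F$ is a $k$-partite $k$-graph with $f$ vertices and classes $U_1,\dots,U_k$. Let $H$ be an $n$-vertex $k$-graph with a vertex partition $\{X,Y\}$. The vector $(a,f-a)$ is \emph{$\lambda$-robust} if at least $\lambda n^f$ copies of $F$ have exactly $a$ vertices in $X$. Let $L^\lambda_F(H;X,Y)$ be the subgroup of $\mathbb Z^2$ generated by these vectors. Only $O(n^{f-1})$ maps $V(F)\to V(H)$ are not injective. So if $\eta n^f$ homomorphisms $F\to H$ send exactly $a$ vertices to $X$ and $n$ is large, then $(a,f-a)$ is $\eta/(2f!)$-robust.

We quote the following result, whose proof uses Han's lattice-based absorption method~\cite{Han}. It is Corollary~4.8 of~\cite{DHSWZ}. The hypotheses on $F$ in that corollary hold for all $k$-partite $F$, by Proposition~6.1 of that paper and a theorem of Erd\H os~\cite{Erdos}.

\begin{lemma}[\cite{DHSWZ}]\label{absorb}
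Given $F$ and $0<p,\alpha<1$, there is $\zeta>0$ such that for every $\lambda>0$ there are $\mu>0$ and $n_0$ for which the following holds. Let $H$ be an $(n,p,\mu,1)$ $k$-graph with $n\ge n_0$, $f\mid n$ and $\delta_{k-1}(H)\ge\alpha n$. If $(1,-1)\in L^\lambda_F(H[X\cup Y];X,Y)$ for all disjoint $X,Y\subseteq V(H)$ of size at least $\zeta n$, then $H$ has an $F$-factor.
\end{lemma}

An induced subgraph of an $(n,p,\mu,j)$ $k$-graph on $m\ge2\zeta n$ vertices is an $(m,p,\mu/(2\zeta)^k,j)$ $k$-graph. This gives the form that we use.

\begin{cor}\label{criterion}
Let $0<p<1$. Suppose that for every $\zeta>0$ there are $\lambda,\mu>0$ and $n_0$ such that $(1,-1)\in L^\lambda_F(H;X,Y)$ for every $(n,p,\mu,j)$ $k$-graph $H$ with $n\ge n_0$ and every vertex partition $\{X,Y\}$ with $|X|,|Y|\ge\zeta n$. Then $p_j(F)\le p$.
\end{cor}

We also need the standard counting inequality behind Erd\H os's theorem. Let $w$ be a bounded nonnegative function on a product $Z_1\times\dots\times Z_t$ of probability spaces, and let $W_1,\dots,W_t$ be disjoint nonempty finite sets. Letting $z_u$ range over $Z_i$ for $u\in W_i$, we have
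\begin{equation}\label{box}
\int\prod_{(u_1,\dots,u_t)\in W_1\times\dots\times W_t}w(z_{u_1},\dots,z_{u_t})\ \ge\ \Big(\int w\Big)^{|W_1|\cdots|W_t|}.
\end{equation}
This follows by applying Fubini's theorem and Jensen's inequality to one class at a time.

\begin{prop}\label{reduction}
We have $p_j(F)\le\rho_{k,j}$, with equality if $g(F)>1$. In particular, $p_{k,j}=\rho_{k,j}$.
\end{prop}

\begin{proof}
Let $\rho_{k,j}<p<1$. There is $\mu_0>0$ such that, for large $m$, no balanced barrier is an $(m,p,\mu_0,j)$ $k$-graph. We check the hypothesis of Corollary~\ref{criterion} with $\mu=\mu_0(2\zeta)^k/2$.

Choose $X'\subseteq X$ and $Y'\subseteq Y$ of size $\lceil\zeta n\rceil$. They induce an $(m,p,\mu_0/2,j)$ $k$-graph $H'$ with $m=2\lceil\zeta n\rceil$. For a $(k-1)$-set $S\subseteq V(H')$, let $d_1(S)$ and $d_2(S)$ count its neighbors in $X'$ and $Y'$. For every $S$, select a side with the smaller count and delete all edges joining $S$ to that side. What remains is a balanced barrier, so
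\[
k!\sum_S\min\{d_1(S),d_2(S)\}\ge\mu_0m^k/2.
\]
By the Cauchy--Schwarz inequality, $\sum_Sd_1(S)d_2(S)\ge(\mu_0/(2k!))^2m^{k+1}$. Hence there are $Z_1,\dots,Z_{k-1}\in\{X,Y\}$ and a set $Q\subseteq Z_1\times\dots\times Z_{k-1}\times X\times Y$ of at least $\eta n^{k+1}$ tuples $(v_1,\dots,v_{k-1},x,y)$ in which $x$ and $y$ are both neighbors of $\{v_1,\dots,v_{k-1}\}$. Here $\eta>0$ depends only on $\mu_0$, $\zeta$ and $k$.

Put $\eta'=\eta^{|U_1|\cdots|U_k|}$, and apply~\eqref{box} to $\one_Q$ on $V(H)^{k+1}$ with class sizes $|U_1|,\dots,|U_k|,1$. We obtain at least $\eta'n^{f+1}$ pairs $(\varphi,y)$, where $\varphi:V(F)\to V(H)$ and $(\varphi(u_1),\dots,\varphi(u_k),y)\in Q$ for all choices of $u_i\in U_i$. Each such $\varphi$ is a homomorphism. It remains one if a fixed vertex of $U_k$ is sent to $y$ instead. This yields two families of at least $\eta'n^f$ homomorphisms, and hence two $\eta'/(2f!)$-robust vectors with difference $(1,-1)$. Thus $p_j(F)\le p$.

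Now let $g(F)>1$ and $0<p<p'<\rho_{k,j}$. Choose $0<\varepsilon<1/2$ with $(1-\varepsilon)^kp'\ge p$. Given $\mu>0$, take a large balanced barrier with density parameter $p'$ and error $\mu/3$. By deleting at most $2f$ vertices, we obtain a barrier $H$ that is an $(n,p',\mu/2,j)$ $k$-graph, with $f\mid n$, $|X|\equiv1\pmod f$ and $|X|,|Y|\ge n/4$. It remains to secure the codegree.

Assign to each $(k-1)$-set a side containing all its neighbors. Switch each assignment independently with probability $\varepsilon$, and call the result $c(S)$. Let $H^*$ consist of the $k$-sets $e$ with $v\in c(e\setminus\{v\})$ for all $v\in e$. This is a barrier, and it has no $F$-factor because $g(F)$ divides $f$ and hence does not divide $|X|$. Each edge of $H$ belongs to $H^*$ with probability $(1-\varepsilon)^k$. By Lemma~\ref{concentration} with $r=k-1$, with high probability $H^*$ is an $(n,p,\mu,j)$ $k$-graph. Given $c(S)$, the vertices of $c(S)\setminus S$ are neighbors of $S$ independently, each with probability at least $\varepsilon^{k-1}$. So with high probability $\delta_{k-1}(H^*)\ge\varepsilon^{k-1}n/5$. As $\varepsilon$ does not depend on $\mu$, we get $p_j(F)\ge p$.

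The last assertion follows because the complete $k$-partite $k$-graph with classes of size two has $g(F)=2$.
\end{proof}

\section{Ultraproducts}\label{ultra}
In place of the regularity lemma we use ultraproducts, following Elek and Szegedy~\cite{ES} and Towsner~\cite{Towsner}. Let $H_t$ be $(n_t,p,\mu_t,j)$ $k$-graphs with $n_t\to\infty$ and $\mu_t\to0$. Let $\{X_t,Y_t\}$ be vertex partitions with $|X_t|,|Y_t|\ge\zeta n_t$ for a fixed $\zeta>0$. Fix a nonprincipal ultrafilter. Let $V=X\cup Y$ be the ultraproduct of the partitioned vertex sets, and let $E\subseteq V^k$ be the ultraproduct of the sets of ordered edges.

For a finite set $I$, a subset of $V^I$ is \emph{internal} if it is an ultraproduct of subsets of $V(H_t)^I$. The ultralimit of densities extends to a probability measure $\nu$, the Loeb measure, on the $\sigma$-algebra generated by the internal sets. Coordinate permutations and projections preserve these measures. Fubini's theorem also holds~\cite{ES}: fixing or integrating out some coordinates of a bounded measurable function gives a measurable function of the other coordinates, and integrals may be computed iteratively. In particular,~\eqref{box} remains valid.

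For a family $\cI$ of subsets of $I$ that is closed under taking subsets, let $\cB(\cI)$ be the $\sigma$-algebra generated by the internal sets that depend only on $v_T$ for some $T\in\cI$. We write $\cB_j$ when $\cI$ consists of all sets of size at most $j$. A \emph{box} is a product $\prod_{i\in I}Z_i$ with $Z_i\in\{X,Y\}$. Boxes have positive measure, and integrals over a box are always normalised. As boxes belong to $\cB_1$, restricting to a box commutes with conditioning on any $\cB(\cI)\supseteq\cB_1$. Statements about conditional expectations are meant almost everywhere.

The following facts are standard in this setting (see~\cite{ES,Towsner}); we include the short proofs.

\begin{lemma}\label{facts}
{\rm(a)} If $\phi$ is bounded, measurable and depends only on $v_S$, then $\EE[\phi\mid\cB(\cI)]=\EE[\phi\mid\cB(\cI_S)]$, where $\cI_S=\{T\in\cI:T\subseteq S\}$.

{\rm(b)} On $V^k$ we have $\EE[\one_E\mid\cB_j]\ge p$.
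\end{lemma}

\begin{proof}
(a) Put $\Delta=\phi-\EE[\phi\mid\cB(\cI_S)]$, which depends only on $v_S$. Let $K=\bigcap_{T\in\cI}K_T$, where $K_T$ is internal and depends only on $v_T$. Once the coordinates outside $S$ are fixed, $K$ becomes a member of $\cB(\cI_S)$. So $\int_K\Delta=0$ by Fubini's theorem. The sets $K$ are closed under intersection and generate $\cB(\cI)$, which proves (a).

(b) Passing to the limit gives $\nu(E\cap K)\ge p\,\nu(K)$ for every ultraproduct $K$ of $j$-cylinders. The finite disjoint unions of such sets form an algebra that generates $\cB_j$. By the monotone class theorem, the inequality holds for all $K\in\cB_j$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{pfgeneral}
We need two lemmas. The first is a conditional version of Finner's inequality~\cite{Finner}.

\begin{lemma}\label{finner}
Let $q=k-j-1$. For $i\in[k]$, let $\phi_i:V^k\to\{0,1\}$ be a measurable function that does not depend on $v_i$. Then
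\[
\EE\Big[\prod_{i=1}^k\phi_i\ \Big|\ \cB_j\Big]\le\prod_{i=1}^k\EE[\phi_i\mid\cB_j]^{1/q}.
\]
\end{lemma}

\begin{proof}
List the subsets of $[k]$ with size between $j+1$ and $k-1$ as $T_1,\dots,T_m$, in order of nondecreasing size. Let $\cI_\ell$ consist of $T_1,\dots,T_\ell$ and all sets of size at most $j$. Put
\[
\phi_{i,\ell}=\EE[\phi_i\mid\cB(\cI_\ell)]\qquad\text{and}\qquad\Phi_\ell=\prod_{i=1}^k\phi_{i,\ell}^{1/q}.
\]
Then $\Phi_m=\prod_i\phi_i$, and $\Phi_0$ is the claimed upper bound. If $i\in T_\ell$, then $\phi_{i,\ell}=\phi_{i,\ell-1}$ by Lemma~\ref{facts}(a) with $S=[k]\setminus\{i\}$. There are $k-|T_\ell|\le q$ other indices, so the conditional H\"older inequality gives
\[
\EE[\Phi_\ell\mid\cB(\cI_{\ell-1})]
=\prod_{i\in T_\ell}\phi_{i,\ell-1}^{1/q}\cdot\EE\Big[\prod_{i\notin T_\ell}\phi_{i,\ell}^{1/q}\ \Big|\ \cB(\cI_{\ell-1})\Big]\le\Phi_{\ell-1}.
\]
Now iterate from $\ell=m$ down to $\ell=1$.
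\end{proof}

The second lemma extends the case analysis that ends the proof of~\cite[Lemma~6.2]{DHSWZ}.

\begin{lemma}\label{ramsey}
There is $N=N(k)$ with the following property. Let $A$ and $B$ be disjoint $N$-sets, and let $c(S)\in\{A,B\}$ for each $S\in\binom{A\cup B}{k-1}$. Then some $k$-set $e\subseteq A\cup B$ satisfies $v\in c(e\setminus\{v\})$ for all $v\in e$.
\end{lemma}

\begin{proof}
By the product form of Ramsey's theorem, there are $k$-sets $A'\subseteq A$ and $B'\subseteq B$ such that, for $S\subseteq A'\cup B'$, the color $c(S)=c_i$ depends only on $i=|S\cap A'|$. Let $i\in\{0,\dots,k-1\}$ be least with $c_i=B$, and put $i=k$ if there is no such index. Take $e\subseteq A'\cup B'$ with $|e\cap A'|=i$. Deleting a vertex of $A'$ from $e$ leaves a face of color $c_{i-1}=A$, and deleting a vertex of $B'$ leaves a face of color $c_i=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
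By Propositions~\ref{lower}(a) and~\ref{reduction}, it remains to show that $\rho_{k,j}\le2^{-k/(k-j-1)}$. Let $0<p<\rho_{k,j}$, and form the ultraproduct of a sequence of balanced barriers as in Section~\ref{ultra}. Let $R\subseteq V^{k-1}$ be the ultraproduct of the sets of ordered $(k-1)$-sets that have a neighbor in $X_t$. It is symmetric, and
\begin{equation}\label{side}
v_i\in X\iff v_{[k]\setminus\{i\}}\in R\qquad\text{for all }v\in E\text{ and }i\in[k].
\end{equation}
Let $\theta=\EE[\one_R\mid\cB_j]$ on $V^{k-1}$. By averaging over coordinate permutations, we may take $\theta$ to be symmetric everywhere. For $s\in V^{k-1}$, put $c(s)=X$ if $\theta(s)\le1/2$, and $c(s)=Y$ otherwise. The set
\[
D=\{v\in V^k: v_i\in c(v_{[k]\setminus\{i\}})\text{ for all }i\in[k]\}
\]
belongs to $\cB_j$. Each point of $X^N\times Y^N$ induces, through $c$, a coloring of the $(k-1)$-subsets of its $2N$ coordinates. By Lemma~\ref{ramsey}, some $k$ of these coordinates form a tuple in $D$. As $X^N\times Y^N$ has positive measure, the union bound gives $\nu(D)>0$. Choose a box $Z=Z_1\times\dots\times Z_k$ with $\nu(D\cap Z)>0$.

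Let $\phi_i(v)$ be $\one_R(v_{[k]\setminus\{i\}})$ if $Z_i=X$, and $1-\one_R(v_{[k]\setminus\{i\}})$ if $Z_i=Y$. By~\eqref{side}, $\one_E\le\prod_i\phi_i$ on $Z$. By Lemma~\ref{facts}(a), $\EE[\phi_i\mid\cB_j]$ equals $\theta(v_{[k]\setminus\{i\}})$ in the first case and $1-\theta(v_{[k]\setminus\{i\}})$ in the second. In both cases it is at most $1/2$ on $D\cap Z$. Lemmas~\ref{facts}(b) and~\ref{finner} now show that, almost everywhere on $D\cap Z$,
\[
p\le\EE[\one_E\mid\cB_j]\le\EE\Big[\prod_i\phi_i\ \Big|\ \cB_j\Big]\le2^{-k/(k-j-1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{pfexact}
When $j=k-2$, any positive density allows us to place one link class in $X$ and the rest of $F$ in $Y$.

\begin{lemma}\label{move}
Let $A$ be a link class of $F$ or the empty set, and let $p,\zeta>0$. There are $\lambda,\mu>0$ and $n_0$ such that $(|A|,f-|A|)$ is $\lambda$-robust for every $(n,p,\mu,k-2)$ $k$-graph with $n\ge n_0$ and every vertex partition $\{X,Y\}$ with $|X|,|Y|\ge\zeta n$.
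\end{lemma}

\begin{proof}
Two neighbors of a common $(k-1)$-set lie in the same vertex class of $F$, so we may assume $A\subseteq U_k$. Put $B=U_k\setminus A$ and $W=U_1\cup\dots\cup U_{k-1}$. Let $\cS=U_1\times\dots\times U_{k-1}$, let $\cS_A$ consist of its members with a neighbor in $A$, and let $\cS_B=\cS\setminus\cS_A$. By the choice of $A$, no member of $\cS_A$ has a neighbor in $B$.

Suppose that the lemma fails. Take counterexamples $H_t$ for $\lambda=\mu=1/t$ and $n_0=t$, and form their ultraproduct. On the box $\Omega=X^A\times Y^B\times Y^{k-1}$, with points $(x,y,s)$, define
\[
\phi_A(x,s)=\prod_{a\in A}\one_E(s,x_a),\qquad\phi_B(y,s)=\prod_{b\in B}\one_E(s,y_b).
\]
Consider the integral
\[
\tau=\int\prod_{S\in\cS_A}\phi_A(x,z_S)\prod_{S\in\cS_B}\phi_B(y,z_S)
\]
over $(x,y,z)\in X^A\times Y^B\times Y^W$. Every point where the integrand equals $1$ is a homomorphism that sends exactly the vertices of $A$ to $X$. The choice of $H_t$ therefore gives $\tau=0$. We show that $\tau>0$.

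Let $\cJ$ consist of the sets of coordinates of $\Omega$ that miss at least one coordinate of $s$. Let $\bar\phi_A$ and $\bar\phi_B$ be the conditional expectations of $\phi_A$ and $\phi_B$ given $\cB(\cJ)$. By Lemma~\ref{facts}(a), we may take them to be $[0,1]$-valued functions of $(x,s)$ and $(y,s)$, respectively.

Choose $S\in\cS$ and fix $z_u$ for all $u$ outside $S$. Every other member of $\cS$ misses a vertex of $S$, so its factor, with or without a bar, becomes a $\cB(\cJ)$-measurable function of $(x,y,z_S)$. Hence putting a bar on the factor of $S$ does not change the integral. We do this for each $S$ in turn. Then~\eqref{box} for fixed $(x,y)$, followed by Jensen's inequality, gives
\[
\tau\ge\int\prod_{S\in\cS}\bar\phi_A(x,z_S)\bar\phi_B(y,z_S)\ge\Big(\int_\Omega\bar\phi_A\bar\phi_B\Big)^{|\cS|}.
\]

For $s\in Y^{k-1}$, let $d_X(s)$ and $d_Y(s)$ be the averages of $\one_E(s,\cdot)$ over $X$ and over $Y$. Lemma~\ref{facts}(b), applied to sets $K\times X$ with $K\in\cB_{k-2}$, shows that $\EE[d_X\mid\cB_{k-2}]\ge p$. Thus $\EE[d_X^{|A|}\mid\cB_{k-2}]\ge p^{|A|}$ by Jensen's inequality. Similarly, $\int d_Y^{|B|}\ge p^{|B|}$. For each $y$, the function $\bar\phi_B(y,\cdot)$ is $\cB_{k-2}$-measurable. Consequently,
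\[
\int\bar\phi_A\bar\phi_B=\int\phi_A\bar\phi_B=\int d_X(s)^{|A|}\bar\phi_B(y,s)
\ge p^{|A|}\int\bar\phi_B=p^{|A|}\int d_Y^{|B|}\ge p^{|U_k|}.
\]
So $\tau\ge p^{|U_1|\cdots|U_k|}>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The case $g(F)>1$ is Theorem~\ref{general} with $j=k-2$. Let $g(F)=1$ and $0<p<1$. Given $\zeta$, choose $\lambda$, $\mu$ and $n_0$ so that Lemma~\ref{move} holds for all choices of $A$. Then $L^\lambda_F(H;X,Y)$ contains $(|A|,f-|A|)-(0,f)=|A|\,(1,-1)$ for every link class $A$. Since $g(F)=1$, it contains $(1,-1)$. Corollary~\ref{criterion} gives $p_{k-2}(F)\le p$, and $p$ was arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{asymptotic}}\label{pfasymptotic}
We regard $\{0,1\}^m$ as the usual cube graph. Its two \emph{parity classes} are the vertices of even and of odd weight. The next lemma is a consequence of vertex isoperimetry in the cube, which goes back to Harper~\cite{Harper}. For completeness we give a short induction in the manner of Talagrand~\cite{Talagrand}.

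\begin{lemma}\label{cube}
Let $m\ge2$. If an independent set in $\{0,1\}^m$ contains a proportion $a$ of one parity class and a proportion $b$ of the other, then
\[
1-a-b\ge\sqrt{\frac2{m-1}}\;a(1-a).
\]
\end{lemma}

\begin{proof}
For $A\subseteq\{0,1\}^d$, let $\partial A$ be the set of vertices outside $A$ that are adjacent to a vertex of $A$. Put $\beta_d=\sqrt{2/d}$. We claim that if $A$ has density $a$, then $\partial A$ has density at least $\beta_da(1-a)$. This is clear for $d=1$. For $d\ge2$, let $A$ have densities $a+t$ and $a-t$ in two opposite halves of the cube, where $t\ge0$. The matching between the halves shows that $\partial A$ has density at least $t$. So we may assume $t<\beta_da(1-a)$, whence $t^2\le a(1-a)/(2d)$. By induction in each half, the density of $\partial A$ is at least
\[
\beta_{d-1}\big(a(1-a)-t^2\big)\ge\beta_{d-1}\Big(1-\frac1{2d}\Big)a(1-a)\ge\beta_da(1-a).
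\]

Now delete the last coordinate. The two parts of the independent set become sets $A,B\subseteq\{0,1\}^{m-1}$ of densities $a$ and $b$. If a point of $A$ were equal or adjacent to a point of $B$, then the original vertices would be at odd distance at most $2$, hence adjacent. So $B$ is disjoint from $A\cup\partial A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
The lower bounds follow from Propositions~\ref{lower} and~\ref{reduction}. Since $\sqrt2/25>1/18$, it remains to prove the general upper bound for $\rho_{k,j}$. Let $0<p<\rho_{k,j}$, and form the ultraproduct of a sequence of balanced barriers as in Section~\ref{ultra}. Put $r=j+1$ and $m=\lceil k/r\rceil$, so that $2\le m\le k$ and $m-1<k/r$.

Choose $(z_i^0,z_i^1)_{i\in[k]}$ at random from the box $(X\times Y)^k$. For $\sigma\in\{0,1\}^k$, write $z^\sigma=(z_i^{\sigma_i})_{i\in[k]}$. Let $V_\sigma$ be the box in which $z^\sigma$ lies, and let $\chi_\sigma$ be the restriction of $\one_E$ to $V_\sigma$. The barrier property implies that
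\[
\Gamma=\{\sigma\in\{0,1\}^k:z^\sigma\in E\}
\]
is an independent set. Independently, choose a uniform $m$-set $M\subseteq[k]$, and obtain a subcube $C$ by fixing the coordinates outside $M$ uniformly at random. Let $a$ and $b$ be the proportions of the even and of the odd vertices of $C$ that lie in $\Gamma$. Lemma~\ref{facts}(b) gives $\EE a,\EE b\ge p$. Lemma~\ref{cube} then gives $1-\EE a\ge p$ and
\begin{equation}\label{gap}
1-2p\ge\sqrt{2r/k}\;\EE[a(1-a)].
\end{equation}

We bound the right side using the Efron--Stein decomposition~\cite{EfS}. On $L^2(V_\sigma)$, let $P_i$ integrate out coordinate $i$, and put $P_D=\prod_{i\in D}P_i$. By Fubini's theorem, the $P_i$ are commuting orthogonal projections. Hence the functions
\[
\chi_\sigma^T=\prod_{i\in T}(1-P_i)\prod_{i\notin T}P_i\,\chi_\sigma\qquad(T\subseteq[k])
\]
are orthogonal and sum to $\chi_\sigma$, and $P_D\chi_\sigma=\sum_{T\cap D=\emptyset}\chi_\sigma^T$. Each $\chi_\sigma^T$ depends only on $v_T$, so $\sum_{|T|\le j}\chi_\sigma^T$ is $\cB_j$-measurable. The closest $\cB_j$-measurable function to $\chi_\sigma$ is $\phi_\sigma=\EE[\chi_\sigma\mid\cB_j]$, and $p\le\phi_\sigma\le1$. Therefore
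\begin{equation}\label{high}
\sum_{|T|\ge r}\|\chi_\sigma^T\|_2^2\ge\|\chi_\sigma-\phi_\sigma\|_2^2=\int\phi_\sigma(1-\phi_\sigma)\ge p\Big(1-\int\chi_\sigma\Big).
\end{equation}

Given $C$, let $\sigma$ and $\sigma'$ be independent uniform even vertices of $C$, and let $D$ be the set of coordinates where they differ. Each of $\sigma$ and $\sigma'$ is uniform on the even vertices of $\{0,1\}^k$ and independent of $D$. Given $M$, the set $D$ is a uniform even-sized subset of $M$. Since $m\ge2$, it contains each element of $M$ with probability $1/2$. So for $|T|\ge r$,
\begin{equation}\label{hit}
\PP(T\cap D\ne\emptyset)\ge\tfrac12\PP(T\cap M\ne\emptyset)\ge\tfrac12\big(1-(1-r/k)^m\big)\ge\tfrac12(1-\exp(-1))>0.316.
\end{equation}
For fixed $\sigma$ and $\sigma'$, the tuples $z^\sigma$ and $z^{\sigma'}$ share exactly the coordinates outside $D$. Thus
\[
\PP(\sigma,\sigma'\in\Gamma)=\int(P_D\chi_\sigma)(P_D\chi_{\sigma'})\le\tfrac12\big(\|P_D\chi_\sigma\|_2^2+\|P_D\chi_{\sigma'}\|_2^2\big).
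\]
Averaging gives $\EE[a^2]\le\EE\|P_D\chi_\sigma\|_2^2$, while $\EE a=\EE\int\chi_\sigma=\EE\|\chi_\sigma\|_2^2$. Together with~\eqref{high} and~\eqref{hit}, this yields
\[
\EE[a(1-a)]\ge\sum_T\PP(T\cap D\ne\emptyset)\,\EE\|\chi_\sigma^T\|_2^2\ge0.316\,p\,(1-\EE a)\ge0.316\,p^2.
\]
By~\eqref{gap}, $\frac12-p\ge0.22\,p^2\sqrt{r/k}$. If $p\ge0.45$, the right side exceeds $\frac1{25}\sqrt{r/k}$. If $p<0.45$, then $\frac12-p>\frac1{20}>\frac1{25}\sqrt{r/k}$ anyway. Letting $p$ tend to $\rho_{k,j}$ completes the proof.
\end{proof}

\section{Concluding remarks}
For $j=k-2$, Theorem~\ref{exact} gives the threshold of every $k$-partite $k$-graph. For $j\le k-3$, we have shown that all $k$-partite $F$ with $g(F)>1$ share the threshold $p_{k,j}=\rho_{k,j}$, and we have found its distance from $1/2$ up to an absolute constant factor. We have not found its exact value in any of these cases.

In the first open case,
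\[
3/16<p_{4,1}\le1/4.
\]
The upper bound is Theorem~\ref{general}. For the lower bound, take a random graph with edge probability $q=0.757$ and, as in~\cite[Construction~2]{APS}, give a triple color $1$ if it is a triangle. All faces of a $4$-set have color $1$ with probability $q^6>0.188$. They all have color $0$ with probability
\[
(1-q)^6+6q(1-q)^5+15q^2(1-q)^4+16q^3(1-q)^3+3q^4(1-q)^2>0.19.
\]
Corollary~\ref{coloring} and Proposition~\ref{reduction} now apply.

\begin{prob}
Determine $p_{4,1}$. Does $\sqrt k\,(1/2-p_{k,1})$ converge as $k\to\infty$, and if so, to what?
\end{prob}

When $g(F)=1$ and $j\le k-3$, our only general bound is $p_j(F)\le p_{k,j}$. Theorem~\ref{example} shows that $g(F)$ alone does not decide whether the threshold vanishes.

\begin{prob}
For $k\ge4$, characterise the $k$-partite $k$-graphs $F$ with $p_1(F)=0$.
\end{prob}

\end{document}
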